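# Short Proofs for Cluster Editing in Multi-Layer and Temporal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multi-Layer Cluster Editing, each of $\ell$ graphs on a common set of $n$ vertices must be turned into a disjoint union of cliques by at most $k$ edge modifications, so that the results coincide outside a set of at most $d$ vertices. Chen, Molter, Sorge, and Suchý solved this problem in $k^{O(k+d)}\cdot n^3\cdot\ell$ time. We give a short, self-contained proof of their theorem, consisting of one lemma about a single graph and one branching rule. It also lowers the factor $n^3$ to $n^2$. In addition, we shorten their proof that the temporal variant is W[1]-hard with respect to $k$ for $d=3$, and extend that result to every fixed $d\ge1$.

## 1 Introduction

A *cluster graph* is a disjoint union of cliques, called its *clusters*. Cluster Editing asks whether a graph can be made a cluster graph by adding or deleting at most $k$ edges. The problem is NP-hard [1], but a three-way search tree shows that it is fixed-parameter tractable with respect to $k$ [3, 9]. Chen, Molter, Sorge, and Suchý [5] introduced two variants in which the input consists of several graphs, called *layers*, whose clusterings must be similar. Their main contributions are a fixed-parameter algorithm for the first variant and a hardness result for the second. We reprove both.

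We write $[\ell]=\{1,\dots,\ell\}$ and use $\oplus$ for symmetric difference. For a graph $G=(V,E)$ and a set $M\subseteq\binom V2$ of *edits*, let $G\oplus M=(V,E\oplus M)$. We call $M$ a *$k$-editing set* for $G$ if $|M|\le k$ and $G\oplus M$ is a cluster graph. Throughout, $n=|V|$.

**Multi-Layer Cluster Editing (MLCE).** Here all edited layers must agree outside one small set of *marked* vertices.

> **Input:** Graphs $G_i=(V,E_i)$ for $i\in[\ell]$, and integers $k,d\ge0$.
>
> **Question:** Are there a $k$-editing set $M_i$ for each $G_i$ and a set $D\subseteq V$ with $|D|\le d$ such that the graphs $(G_i\oplus M_i)-D$ are all equal?

The algorithm of Chen et al. [5, Theorem 1] runs in $k^{O(k+d)}\cdot n^3\cdot\ell$ time. It starts from a majority vote among the layers and maintains an edit set for every layer, together with a set of decisions that have become permanent. It uses a clean-up rule and three branching rules, the last of which runs a modified kernelization algorithm and has four groups of branches. The search depth is bounded by summing the permanent edits over all layers.

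Our algorithm (Theorem 1) records only marked vertices and edits of the *first* layer, and it never retracts either. Its search depth is therefore at most $k+d$. Every way in which a layer can be incompatible with these choices is handled by the same rule, which branches on a set of $O(k^2)$ vertices. This rests on the fact that a $k$-editing set remains one when all its edits outside a suitable small vertex set are discarded (Lemma 1).

**Temporal Cluster Editing (TCE).** Here the layers are ordered, and only consecutive ones are compared.

> **Input:** A sequence of graphs $G_i=(V,E_i)$ for $i\in[\ell]$, and integers $k,d\ge0$.
>
> **Question:** Are there a $k$-editing set $M_i$ for each $G_i$ and sets $D_1,\dots,D_{\ell-1}\subseteq V$ of size at most $d$ such that $(G_i\oplus M_i)-D_i=(G_{i+1}\oplus M_{i+1})-D_i$ for all $i<\ell$?

Chen et al. [5, Theorem 3] proved that TCE is W[1]-hard with respect to $k$ for $d=3$. Most of their proof concerns vertex-selection gadgets with a separate budget for each layer. We replace these gadgets by a counting argument, which already works for $d=1$ (Theorem 2).

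**Related Work.** The proofs in [5] are the only earlier proofs of these two results that we know of. Our comparisons and theorem numbers refer to the arXiv version. Other models of cluster editing over time were studied by Luo et al. [11] and Bocci et al. [2].

Several of our ingredients come from earlier work.

- Starting from the first input and repairing it against a violated input is the scheme of the Closest String algorithm of Gramm, Niedermeier, and Rossmanith [10].
- Branching on $k+1$ excess edits, and on a small part of a layer that cannot be completed, occurs in Branching Rules 2 and 3 of [5].
- Lemma 1 uses the standard fact that large cliques survive few edits. It is related to Damaschke's full kernels [7], which retain all inclusion-minimal solutions. We need a statement about non-minimal solutions too, since other layers may force edits that a layer does not need by itself.
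- In the hardness proof, the encoding of vertices by deleted edges, the star that tests an edge, and the use of large cliques to force marks are all from [5].

## 2 Basic Observations

For a set $M$ of vertex pairs and $X\subseteq V$, let $M[X]=M\cap\binom X2$, and let $V(M)$ be the set of endpoints of the pairs in $M$. We first recall the classical algorithm for one layer.

**Observation 1** ([3, 9]). *In $O(3^kn^2)$ time one can find a $k$-editing set for a graph or decide that there is none.*

*Proof.* In $O(n^2)$ time, breadth-first search either confirms that the graph is a cluster graph or finds an induced path on three vertices. One of the three vertex pairs of such a path must be edited. Branch on these pairs, to depth at most $k$. ∎

Knowing one $k$-editing set allows us to localize all others.

**Lemma 1.** *Let $A$ be a $k$-editing set for $G=(V,E)$, and let $V(A)\subseteq T\subseteq V$. Let $U$ consist of $T$ and of all clusters of $G\oplus A$ that meet $T$ and have at most $2k+1$ vertices. Then $|U|\le(2k+1)|T|$, and for every $k$-editing set $M$ for $G$, the set $M[U]$ is also a $k$-editing set for $G$.*

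*Proof.* The size bound is immediate. Let $Y\supseteq U$ be the union of all clusters of $G\oplus A$ that meet $T$. Each vertex outside $T$ has the same neighbors in $G$ as in $G\oplus A$. Hence no edge of $G$ leaves $Y$, and $G-Y$ is a cluster graph. Thus $G\oplus M[Y]$ is the disjoint union of the cluster graphs $(G\oplus M)[Y]$ and $G-Y$. It now suffices to show that $M[Y]=M[U]$.

Let $x\in Y\setminus U$. Its cluster $K$ in $G\oplus A$ has at least $2k+2$ vertices, so splitting or enlarging $K$ changes at least $2k+1$ pairs. Since $G\oplus A$ and $G\oplus M$ differ in at most $2k$ pairs, $K$ is also a cluster of $G\oplus M$. So $x$ has the same neighbors in $G\oplus M$ as in $G\oplus A$ and, because $x\notin T$, the same as in $G$. Therefore no pair of $M$ contains $x$. ∎

## 3 Multi-Layer Cluster Editing (MLCE)

This section proves the main theorem.

**Theorem 1.** *MLCE can be solved in $O(u^{4k+2d}\cdot n^2\cdot\ell)$ time, where $u=2(2k+1)^2$. In particular, it is fixed-parameter tractable with respect to $k+d$.*

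For $k\ge2$ this bound is $k^{O(k+d)}\cdot n^2\cdot\ell$. For $k\le1$ it is $2^{O(d)}\cdot n^2\cdot\ell$, in line with the usual reading of $k^{O(k+d)}$ for small $k$.

Using Observation 1, we first compute a $k$-editing set $A_i$ for every layer $G_i$. If some layer has none, we reject. The sets $A_i$ stay fixed and serve only to apply Lemma 1.

A *candidate* is a pair $(D,M)$ with $D\subseteq V$, $M\subseteq\binom V2$, $|D|\le d$, and $|M|\le k$. It proposes that every edited layer should equal $G_1\oplus M$ outside $D$. Among the unmarked vertices, layer $i$ must then make exactly the edits
$$F_i=(E_1\oplus M\oplus E_i)[V\setminus D].$$
We run the following procedure on the candidate $(\emptyset,\emptyset)$.

> **Algorithm 1: Search$(D,M)$**
>
> 1. For each $i\in[\ell]$, choose any $F_i'\subseteq F_i$ of size $\min\{|F_i|,\,k+1\}$. Let $U_i$ be the set that Lemma 1 gives for $G_i$, $A_i$, and $T=V(A_i\cup F_i')$.
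> 2. Say that layer $i$ *passes* if $G_i$ has a $k$-editing set $N_i\subseteq\binom{U_i}2$ with $N_i[V\setminus D]=F_i$. Test this by trying all sets of at most $k$ pairs from $\binom{U_i}{2}$. If every layer passes, return `true`.
> 3. **Branching Rule.** Choose a layer $i$ that does not pass. Recurse on every candidate obtained by adding one new vertex of $U_i$ to $D$, or one new pair of $\binom{U_i}2$ to $M$. Return `true` if some call does, and `false` otherwise.

**Lemma 2 (Correctness).** *Search$(\emptyset,\emptyset)$ returns `true` if and only if the input is a yes-instance.*

*Proof.* $(\Rightarrow)$ In some call every layer passes. For that call, $(G_i\oplus N_i)-D=(G_1\oplus M)-D$ for all $i$. Hence $D,N_1,\dots,N_\ell$ is a solution.

$(\Leftarrow)$ Fix a solution $D^\star,M_1^\star,\dots,M_\ell^\star$. Call a candidate $(D,M)$ *good* if $D\subseteq D^\star$ and $M\subseteq M_1^\star$. The initial candidate is good, and the recursion depth is at most $k+d$. So it suffices to show that whenever the Branching Rule is applied to a good candidate, it recurses on a good candidate.

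Suppose that it does not, and let $i$ be the chosen layer. Then $D^\star\cap U_i=D\cap U_i$ and $M_1^\star[U_i]=M[U_i]$. In particular, $X=U_i\setminus D$ is disjoint from $D^\star$, and
$$(G_i\oplus M_i^\star)[X]=(G_1\oplus M_1^\star)[X]=(G_1\oplus M)[X].$$
Equivalently, $M_i^\star[X]=F_i[X]$. All pairs of $F_i'$ lie inside $X$, so $F_i'\subseteq M_i^\star$ and $|F_i'|\le k$. By the choice of $F_i'$, this means that $F_i'=F_i$. Consequently $M_i^\star[X]=F_i$.

By Lemma 1, $N_i=M_i^\star[U_i]$ is a $k$-editing set for $G_i$. It satisfies $N_i[V\setminus D]=M_i^\star[X]=F_i$. Thus layer $i$ passes, contrary to its choice. ∎

**Lemma 3 (Running time).** *The algorithm runs in $O(u^{4k+2d}\cdot n^2\cdot\ell)$ time.*

*Proof.* In Step 1 we have $|T|\le2k+2(k+1)$, and hence $|U_i|\le u$. Each call therefore makes at most $u+\binom u2\le u^2$ recursive calls. Since the depth is at most $k+d$, there are $O(u^{2(k+d)})$ calls in total.

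For each call and each layer, Step 1 takes $O(n^2)$ time, and Step 2 checks at most $u^{2k}$ sets in $O(n^2)$ time each. Multiplying gives the stated bound, which also covers the $O(3^kn^2\ell)$ time for computing the sets $A_i$. ∎

Lemmas 2 and 3 together prove Theorem 1.

## 4 Temporal Cluster Editing (TCE)

For $d=0$ the two problems coincide, so Theorem 1 applies to TCE as well. One marked vertex per step is enough to make TCE hard. The proof is independent of Sections 2 and 3.

**Theorem 2.** *For every fixed $d\ge1$, TCE is W[1]-hard with respect to $k$. Unless the Exponential Time Hypothesis (ETH) fails, it has no $f(k)(n\ell)^{o(k)}$-time algorithm for any computable function $f$.*

We force marks as follows.

**Observation 2.** *Let $Q$ be a set of $2k+d+1$ vertices and let $w\notin Q$. Suppose that $w$ is adjacent to all of $Q$ in one of $G_i,G_{i+1}$ and to none of $Q$ in the other. Then $w\in D_i$ in every solution.*

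*Proof.* At least $d+1$ pairs $\{w,q\}$ with $q\in Q$ are edited in neither layer. The edited layers differ on these pairs, so $D_i$ meets all of them. As $|D_i|\le d$, it contains $w$. ∎

*Proof of Theorem 2.* We reduce from Independent Set, which asks whether a graph $H$ on $p$ vertices has $s$ pairwise nonadjacent vertices. This problem is W[1]-hard with respect to $s$ [8], and under the ETH it has no $f(s)p^{o(s)}$-time algorithm for any computable $f$ [4, 6].

Let $H$ have vertex set $[p]$ and edges $e_1,\dots,e_m$. We may assume $s\ge2$. By adding vertices adjacent to all others, we may also assume $m\ge1$ and $p\ge2s+3$. Put
$$k=s+2,\qquad r=p-s-k\ge1.$$
We treat $d=1$ first.

*Construction.* The vertex set consists of disjoint pairs $P_1,\dots,P_p$, a set $Q$ of $2k+2$ vertices, and a vertex $w$. We use two kinds of graphs.

- For $J\subseteq[p]$, the graph $R(J)$ consists of a clique on $Q\cup\{w\}$ and the edges $P_j$ with $j\in J$. All other vertices are isolated.
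- For an edge $e=\{x,y\}$ of $H$, the graph $L(e)$ arises from $R([p])$ by detaching $w$ from $Q$ and joining it to the four vertices of $P_x\cup P_y$.

Let $R_t=R(\{t+1,\dots,p\})$ for $0\le t<r$, and let $R_r=R(\emptyset)$. The $\ell=2m+r$ layers are
$$L(e_1),\,R_0,\ \ L(e_2),\,R_0,\ \ \dots,\ \ L(e_m),\,R_0,\ \ R_1,\,R_2,\,\dots,\,R_r.$$

$(\Rightarrow)$ Let $S$ be an independent set of size $s$. For $0\le t\le r$, let $J_t$ be $[p]\setminus S$ without its $t$ smallest elements. Then $J_t\subseteq\{t+1,\dots,p\}$ and $|J_t|=p-s-t$. Edit every copy of $R_t$ into $R(J_t)$. This takes $s$ deletions if $t<r$, and $k$ insertions if $t=r$. The graphs $R(J_t)$ and $R(J_{t+1})$ differ in one edge, and we mark one of its endpoints.

For a layer $L(\{x,y\})$, we may assume $x\notin S$. Delete the edges $P_j$ with $j\in S$ and the two edges from $w$ to $P_y$. These $k$ edits give a cluster graph that agrees with $R(J_0)$ outside $w$. Marking $w$ in each of the first $2m-1$ steps completes the solution.

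$(\Leftarrow)$ Given a solution, let $S_i$ be the set of all $j\in[p]$ such that $P_j$ is not an edge of $G_i\oplus M_i$. The last layer contains no edge $P_j$ before editing, so $|S_\ell|\ge p-k$. A marked vertex lies in at most one pair $P_j$, so $|S_i|\ge|S_{i+1}|-1$ for all $i<\ell$. Hence
$$|S_{2m}|\ge p-k-r=s.$$
By Observation 2, $D_i=\{w\}$ for all $i<2m$. Thus $S_1=\dots=S_{2m}$, and we call this set $S$.

Suppose that $S$ contains both ends of an edge $\{x,y\}$ of $H$. In the layer $L(\{x,y\})$, at least $s$ edits delete edges $P_j$, including $P_x$ and $P_y$. After editing, the neighbors of $w$ are pairwise adjacent, so $w$ loses at least one neighbor in each of $P_x$ and $P_y$. Moreover, either it loses a third neighbor there, or its two remaining neighbors there are joined by an inserted edge. This makes at least $s+3>k$ edits, which is impossible. So $S$ is independent.

*Larger values of $d$.* Add $d-1$ disjoint cliques of $2k+d+1$ new vertices to every layer. For each clique, add one further vertex that is joined to it exactly in the odd layers. These parts need no edits, and by Observation 2 they use up $d-1$ marks in every step. The new instance is therefore equivalent to the one above.

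For fixed $d$, the reduction takes polynomial time and has $k=s+2$, $n=O(p)$, and $\ell=O(p^2)$. Both claims follow. ∎

## 5 Conclusion

The two proofs show where the problems differ. In MLCE, the marked vertices and the edits of one layer determine the common clustering, so $k+d$ decisions suffice, and Lemma 1 leaves only $O(k^4)$ options for each. In TCE, marks accumulate over time, and a long sequence of layers can force a choice among many edges that are locally indistinguishable. Our reduction needs an unbounded number of layers. It therefore does not address the complexity of TCE with respect to $k+\ell$, which is listed as open in the arXiv version of [5].
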